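\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\renewcommand{\theclaim}{\arabic{claim}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathsf{H}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Col}{\mathsf{Col}}

\begin{document}

\title{Strongly Irreducible Subshifts of Finite Type\\
with No Contractible Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subshift is strongly irreducible if any two of its configurations can be
glued across a gap of bounded width. It is contractible if the gluing can be
carried out by a block map. Is every strongly irreducible subshift of finite
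type at least a factor of a contractible one? On $\Z$ the answer is yes.
Poirier and Salo raised the question for other groups, and observed that a
positive answer on $\Z^d$ would solve the periodic point problem for strongly
irreducible subshifts of finite type. We show that the answer is no on $\Z^d$
for every $d\geq2$. It is also no on every hyperbolic group, and every
finitely presented group of finite virtual cohomological dimension, that is
not virtually free. Our examples receive no block map at all from a
contractible subshift. Among infinite virtually polycyclic groups, the answer
is yes exactly for the virtually cyclic ones. The obstruction is a stationary
``probability measure'' with values in a finite field, which we construct on
every contractible subshift.
\end{abstract}

\subsubsection*{Mathematics Subject Classification Number:}
\noindent\textbf{Primary:} 37B10, 37B51 (Symbolic Dynamics)\\
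\textbf{Secondary:} 20J05 (Homological Methods in Group Theory)

\section{Introduction}

\subsection{Gluing in $\Z$}

Let $X\subset A^{\Z}$ be a mixing subshift of finite type (SFT), and let
$x,y\in X$. Suppose we want a sequence which copies $x$ in some places and $y$
in others. As long as these places are far enough apart, such a sequence
exists, because each passage from $x$ to $y$ can be filled in with a
connecting word of bounded length. This property is called {\bf strong
irreducibility}.

In one dimension the passages are separate finite intervals, so their
connecting words can be chosen independently of one another. As a result, the
whole gluing can be performed by a \emph{local rule}. Poirier and Salo
\cite{PS} call a subshift {\bf contractible} if it has such a rule, and they
prove that a one-dimensional SFT is contractible if and only if it is mixing.

\subsection{Gluing on Lattices}

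In $\Z^d$, with $d\geq2$, the region between two prescribed areas may be
infinite and connected. Knowing that it can be filled is then quite different
from knowing how to fill it locally.

The difference matters. Contractible $\Z^d$-subshifts have dense periodic
points \cite{PS}. Contractible $\Z^d$-SFTs are exactly the subshifts with
Meyerovitch's map extension property \cite{Mey}, and they have the finite
extension property of Brice\~no, McGoff and Pavlov \cite{BMP}; both facts are
proved in \cite{PS}. By contrast, Hochman \cite{Hoch} has constructed strongly
irreducible $\Z^2$-subshifts with no periodic points. Strongly irreducible
\emph{SFTs} have dense periodic points when $d=2$ \cite{Light}, but for
$d\geq3$ it is not known whether they have any.

Strong irreducibility and density of periodic points both pass to factors.
Call a contractible SFT $Y$ a {\bf contractible cover} of $X$ if there is a
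block map from $Y$ onto $X$. The following question is raised in
\cite[\S8]{PS}.

\subparagraph{The Covering Problem:}
{\em On a given infinite group, is there a strongly irreducible SFT with no
contractible cover?}

\medskip

Poirier and Salo point out that, if there were none on $\Z^d$, then every
strongly irreducible $\Z^d$-SFT would have dense periodic points. We will see
that examples exist for all $d\geq2$. In the plane, eight Wang tiles are
enough.

\subsection{Gluing on Groups}

Let $p$ be a prime, and let $\F_p$ be the field with $p$ elements. A group $H$
has {\bf finite $\F_p$-dimension} if the trivial module $\F_p$ has a
projective resolution of finite length over the group ring $\F_pH$. Our main
result is the following.

\begin{theorem}\label{main}
Let $G$ be a countable group. Suppose that $G$ has a finitely presented,
one-ended subgroup of finite $\F_p$-dimension, for some prime $p$. Then there
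is a strongly irreducible SFT $X$ on $G$ such that no contractible subshift on
$G$, of finite type or not, admits a block map into $X$. In particular, $X$
has no contractible cover.
\end{theorem}

The subshift $X$ consists of the $\F_p$-valued flows on a Cayley graph which
have a source of strength one at every vertex. Some of the ingredients are
familiar. Poirier and Salo already use mod $2$ cocycles to compare their
classes of subshifts \cite[\S8]{PS}; what matters here is that our equations
are inhomogeneous. The proof of strong irreducibility is closely related to
the coarse connectedness of cutsets in finitely presented one-ended groups
\cite{BB,Timar}. Counting modulo $2$ on tori of odd size is a standard way to
rule out local algorithms on grids \cite{LCL}.

A general group may have no finite quotients on which to count. We replace them
with a stationary $\F_p$-valued measure, obtained from the gluing rule by a
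homological argument (Theorem \ref{measure}).

\subsection{Organization of this paper}

In \S\ref{flows} we construct the examples and prove that they are strongly
irreducible. We also isolate the {\bf Measure Condition}, which a subshift
must satisfy in order to map into them. In \S\ref{homology} we show that every
contractible subshift violates this condition, and deduce Theorem \ref{main}.
In \S\ref{cyclic} we build contractible covers on virtually cyclic groups. In
\S\ref{appl} we apply these results to particular classes of groups.

\subsection{Preliminaries and Notation}

Let $G$ be a countable group with identity $e$, and let $A$ be a finite
alphabet. The group acts on $A^G$ by $(g\cdot x)_k=x_{g^{-1}k}$. A
{\bf subshift} is a \emph{nonempty} closed invariant subset of $A^G$. It is an
{\bf SFT} if it is defined by forbidding some patterns on a finite set
$W\subset G$, called its {\bf window}. A {\bf block map} is a continuous
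$G$-equivariant map between subshifts.

A subshift $X$ is {\bf strongly irreducible}, with finite {\bf gluing set}
$K\subset G$, if the following holds. Whenever $U,V\subset G$ are finite with
$UK\cap V=\emptyset$, and $x,y\in X$, some $z\in X$ agrees with $x$ on $U$ and
with $y$ on $V$.

Let $I:=\{0,1\}^G$, with constant configurations $\bar0$ and $\bar1$.
Following \cite{PS}, block maps $f_0,f_1:Z\to Z'$ are {\bf homotopic} if there
is a block map $\eta:I\times Z\to Z'$ with $\eta(\bar0,\cdot)=f_0$ and
$\eta(\bar1,\cdot)=f_1$. A subshift $Y$ is {\bf contractible} if the two
projections $Y\times Y\to Y$ are homotopic. That is, there is a block map
\[
 \eta:I\times Y\times Y\longrightarrow Y,\qquad
 \eta(\bar0,y,y')=y,\qquad \eta(\bar1,y,y')=y'.
\]
We call $\eta$ a {\bf gluing rule}.

With the prime $p$ fixed, $C(Z)$ denotes the vector space of locally constant
functions $Z\to\F_p$. It is a $G$-module, by
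$(g\cdot f)(z):=f(g^{-1}\cdot z)$, and $C(Z\times Z')=C(Z)\otimes C(Z')$.

\begin{definition}
Let $H$ be a subgroup of $G$. An {\bf $H$-stationary $\F_p$-measure} on $Z$ is
a linear map $\mu:C(Z)\to\F_p$ such that $\mu(1)=1$, and
$\mu(h\cdot f)=\mu(f)$ for all $h\in H$ and $f\in C(Z)$.
\end{definition}

We write $\Hom_a(H;M)$ for the homology of $H$ with coefficients in an
$\F_pH$-module $M$. The space $\Hom_0(H;M)$ is the quotient of $M$ by the span
of the elements $h\cdot m-m$. Thus:
\begin{quote}
{\em $Z$ has an $H$-stationary $\F_p$-measure if and only if the constant
function $1$ is nonzero in $\Hom_0(H;C(Z))$.}
\end{quote}

Besides the long exact sequence in homology, we need two standard facts
\cite{Brown}.
\begin{itemize}
\item[(H1)] Let $L$ be a finite subgroup of $H$ whose order is prime to $p$.
Then $\Hom_a(H;\F_p[H/L]\otimes M)\cong\Hom_a(L;M)=0$ for all $M$ and all
$a\geq1$. (The isomorphism is Shapiro's Lemma.)
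\item[(H2)] Suppose $H$ has finite $\F_p$-dimension. Then there is an $a_0$
such that $\Hom_a(H;M)=0$ for all $M$ and all $a>a_0$. Every subgroup of $H$
has finite $\F_p$-dimension, and every finite subgroup has order prime to $p$.
\end{itemize}

\section{Flows with a Uniform Source}\label{flows}

\subsection{Eight Wang Tiles}

Colour the four sides of a unit square with $0$ and $1$, using an \emph{odd}
number of $1$'s. This gives eight tiles. Their tilings of the plane are the
configurations of the odd eight-vertex model of statistical mechanics
\cite{WK}.

Reversing the four colours around a vertex turns one tiling into another. Any
two tilings differ by a possibly infinite set of these reversals. If we
perform only those near a given region, we glue the two tilings together, so
this SFT is strongly irreducible.

On the other hand, the tiles cannot cover a torus of odd area. Adding the
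colours of all the tiles counts each edge twice, yet gives the area modulo
$2$. We now extend both observations to other groups.

\subsection{The General Construction}

For the rest of \S\ref{flows}, let $H=\langle S\mid \mathcal R\rangle$ be a
finite presentation of a one-ended subgroup of $G$. Form the graph $\Gamma$
with vertex set $G$, having a directed edge $(g,s)$ from $g$ to $gs$ for each
$g\in G$ and $s\in S$. Its connected components are the cosets $gH$, and each
is a copy of the Cayley graph of $H$.

Let $A:=\F_p^S$. We regard $x\in A^G$ as a {\bf flow}, which carries the
amount $x_g(s)$ along the edge $(g,s)$. Its {\bf divergence} at $g$ is
\[
 (\dv x)(g):=\sum_{s\in S}\bigl(x_g(s)-x_{gs^{-1}}(s)\bigr).
\]
Each finite path in $\Gamma$ defines a flow, in which an edge counts $+1$
whenever it is traversed forwards and $-1$ whenever it is traversed backwards.
Define
\[
 X_p:=\{x\in A^G\ ;\ (\dv x)(g)=1\text{ for all }g\in G\}.
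\]

\begin{proposition}\label{si}
$X_p$ is a strongly irreducible SFT.
\end{proposition}

\begin{proof}
The defining equations are the translates of a single local equation. To see
that they have a solution, let $F\subset G$ be finite. Every component of
$\Gamma$ is infinite, so for each $g\in F$ we can choose a path from $g$ to a
vertex outside $F$. The sum of these paths has divergence $1$ throughout $F$.
By compactness, $X_p$ is nonempty.

For $g\in G$ and $r\in\mathcal R$, let $\gamma_{g,r}$ be the closed path which
starts at $g$ and spells the relator $r$. Each edge lies on only finitely many
of these paths. Hence, for \emph{any} function $c:G\times\mathcal R\to\F_p$,
we can define the flow
\[
 \partial c:=\sum_{g,r}c(g,r)\,\gamma_{g,r}.
\]
The map $\partial$ is linear and continuous, and $\dv\partial c=0$.

\begin{claim}\label{fill}
If $\dv z=0$, then $z=\partial c$ for some $c$.
\end{claim}

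\begin{proof}[Proof of Claim \ref{fill}]
The image of $\partial$ is compact. Suppose that it does not contain $z$. Then
there is a finite set $E$ of edges on which $z$ agrees with no element of the
image. By linear algebra in $\F_p^E$, there is a function $\phi$ on the edges,
supported in $E$, such that
\[
 \langle\phi,z\rangle\neq0,\qquad\text{but}\qquad
 \langle\phi,\gamma_{g,r}\rangle=0\ \text{ for all }g,r.
\]
Here $\langle\cdot,\cdot\rangle$ denotes the sum of products over all edges.
Since $\mathcal R$ is a set of defining relators, $\phi$ sums to zero around
every closed path. So there is a function $\theta:G\to\F_p$ with
$\phi(g,s)=\theta(gs)-\theta(g)$. We are free to add a constant to $\theta$ on
each component of $\Gamma$.

On a component containing no edge of $E$, take $\theta=0$. Only finitely many
components remain. Deleting $E$ breaks each of them into finitely many pieces,
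and $\theta$ is constant on each piece. Exactly one of these pieces is
infinite, because $H$ is one-ended. Normalize $\theta$ to vanish there. Now
$\theta$ has finite support, so we can sum by parts:
\[
 \langle\phi,z\rangle=-\sum_{g\in G}\theta(g)\,(\dv z)(g)=0.
\]
This is a contradiction.
\end{proof}

Let $K\subset H$ be a ball about $e$, in the word metric, whose radius is at
least the length of every relator. Let $x,y\in X_p$, and suppose
$UK\cap V=\emptyset$. By Claim \ref{fill}, we have $x-y=\partial c$ for some
$c$. Put $c'(g,r):=c(g,r)$ if $\gamma_{g,r}$ visits a vertex of $U$, and
$c'(g,r):=0$ otherwise. Then
\[
 z:=y+\partial c'
\]
belongs to $X_p$.

If $u\in U$, every path using the edge $(u,s)$ visits $U$. So
$\partial c'=\partial c$ on that edge, and $z_u=x_u$. If $v\in V$, no path
$\gamma_{g,r}$ using the edge $(v,s)$ can visit $U$, since $v\notin UK$. So
$\partial c'=0$ on that edge, and $z_v=y_v$.
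\end{proof}

\subsection{The Measure Condition}

On a torus of odd area, the counting measure is stationary and has total mass
$1$ modulo $2$. This is all that the parity argument needs.

\begin{proposition}[The Measure Condition]\label{cond}
If a subshift $Y$ admits a block map into $X_p$, then $Y$ has no
$H$-stationary $\F_p$-measure.
\end{proposition}

\begin{proof}
Let $\Phi:Y\to X_p$ be a block map. For $s\in S$, define $f_s\in C(Y)$ by
$f_s(y):=\Phi(y)_e(s)$. By equivariance,
\[
 \Phi(y)_{s^{-1}}(s)=\Phi(s\cdot y)_e(s)=(s^{-1}\cdot f_s)(y).
\]
The equation $(\dv\Phi(y))(e)=1$ therefore says that
\[
 \sum_{s\in S}\bigl(f_s-s^{-1}\cdot f_s\bigr)=1\qquad\text{in }C(Y).
\]
An $H$-stationary $\F_p$-measure would send the left side to $0$ and the right
side to $1$.
\end{proof}

\section{Homology of Contractible Subshifts}\label{homology}

In this section, $H$ is any subgroup of $G$ of finite $\F_p$-dimension. We
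abbreviate $\Hom_a(H;M)$ to $\Hom_a(M)$. A block map $f:Z\to Z'$ induces a
module map $C(Z')\to C(Z)$, and hence a linear map
\[
 f^*:\Hom_a(C(Z'))\longrightarrow\Hom_a(C(Z)).
\]

\subsection{Homotopy Invariance}

\begin{proposition}\label{inv}
If $f_0,f_1:Z\to Z'$ are homotopic, then $f_0^*=f_1^*$ in every degree
$a\geq1$.
\end{proposition}

\begin{proof}
For finite $F\subset G$, let $t_F\in C(I)$ be the monomial
$t\mapsto\prod_{g\in F}t_g$. These monomials form a basis of $C(I)$, and
$h\cdot t_F=t_{hF}$. Thus $C(I)=\F_p\oplus N$ as an $H$-module, where $N$ is
spanned by the monomials with $F\neq\emptyset$.

The stabilizer in $H$ of a nonempty finite set $F$ lies in $FF^{-1}$. It is
therefore finite, and has order prime to $p$ by (H2). So $N$ is a direct sum
of modules $\F_p[H/L]$ of the kind appearing in (H1), and
\[
 \Hom_a\bigl(N\otimes C(Z)\bigr)=0\qquad\text{for }a\geq1.
\]
Now $C(I\times Z)=C(Z)\oplus\bigl(N\otimes C(Z)\bigr)$. It follows that the
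projection $\pi:I\times Z\to Z$ induces an isomorphism $\pi^*$ in degree $a$.

Define $i_0(z):=(\bar0,z)$ and $i_1(z):=(\bar1,z)$. Both $\pi\circ i_0$ and
$\pi\circ i_1$ are the identity, so $i_0^*=(\pi^*)^{-1}=i_1^*$. If $\eta$ is a
homotopy from $f_0$ to $f_1$, then $f_0^*=i_0^*\eta^*=i_1^*\eta^*=f_1^*$.
\end{proof}

\subsection{Stationary Measures modulo $p$}

Proposition \ref{inv} says nothing about degree zero, which is where measures
live. To reach that degree, we use all the Cartesian powers of $Y$ at once.
The complex below is the usual one from descent theory.

\begin{theorem}\label{measure}
Let $H\leq G$ have finite $\F_p$-dimension. Then every contractible subshift
$Y$ on $G$ has an $H$-stationary $\F_p$-measure.
\end{theorem}

\begin{proof}
Put $M_0:=\F_p$, and $M_n:=C(Y^n)$ for $n\geq1$. Define module maps
$\delta_n:M_n\to M_{n+1}$ by
\[
 (\delta_nf)(y_0,\ldots,y_n):=\sum_{i=0}^n(-1)^i
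 f(y_0,\ldots,y_{i-1},y_{i+1},\ldots,y_n).
\]
In particular, $\delta_0$ is the inclusion of the constants into $C(Y)$.

\begin{claim}\label{exact}
The sequence $0\to M_0\to M_1\to M_2\to\cdots$ is exact.
\end{claim}

\begin{proof}[Proof of Claim \ref{exact}]
We have $\delta_{n+1}\delta_n=0$, since the terms cancel in pairs. The map
$\delta_0$ is injective, since $Y\neq\emptyset$. Suppose $n\geq1$ and
$\delta_nf=0$. Fix $y_*\in Y$, and define $f'\in M_{n-1}$ by
$f'(y_1,\ldots,y_{n-1}):=f(y_*,y_1,\ldots,y_{n-1})$. Putting $y_0=y_*$ in the
equation $\delta_nf=0$ gives $f=\delta_{n-1}f'$.
\end{proof}

\begin{claim}\label{rows}
For $a\geq1$ and $n\geq1$, the induced sequence
\[
 \Hom_a(M_n)\xrightarrow{\ \delta_n\ }\Hom_a(M_{n+1})
 \xrightarrow{\ \delta_{n+1}\ }\Hom_a(M_{n+2})
\]
is exact.
\end{claim}

\begin{proof}[Proof of Claim \ref{rows}]
For $k,l\geq1$, call a map $Y^k\to Y^l$ a {\bf coordinate map} if each of its
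$l$ components is one of the $k$ projections. Any two coordinate maps from
$Y^k$ to $Y^l$ are homotopic: apply the gluing rule of $Y$ in each component,
with the same parameter $t\in I$. By Proposition \ref{inv}, they all induce
the same map
\[
 \kappa_{l,k}:\Hom_a(M_l)\longrightarrow\Hom_a(M_k).
\]
Identity maps are coordinate maps, and so are composites of coordinate maps.
Hence $\kappa_{l,k}$ is an isomorphism, with inverse $\kappa_{k,l}$.

For $n\geq1$, the map $\delta_n$ is an alternating sum of pullbacks along
$n+1$ coordinate maps. So it induces zero if $n$ is odd, and the isomorphism
$\kappa_{n,n+1}$ if $n$ is even. Thus one of the two arrows in the claim is
zero and the other is an isomorphism. Either way, the sequence is exact.
\end{proof}

For $n\geq0$, let $Q_n\subset M_{n+1}$ be the image of $\delta_n$. Write
$\delta_n=\iota_n\pi_n$, where $\pi_n:M_n\to Q_n$ is onto and
$\iota_n:Q_n\to M_{n+1}$ is the inclusion. By Claim \ref{exact}, we have short
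exact sequences
\begin{equation}\label{ses}
 0\longrightarrow Q_n\xrightarrow{\ \iota_n\ }M_{n+1}
 \xrightarrow{\ \pi_{n+1}\ }Q_{n+1}\longrightarrow0
 \qquad(n\geq0).
\end{equation}

\begin{claim}\label{inj}
For all $a\geq0$ and $n\geq0$, the map
$\iota_n:\Hom_a(Q_n)\to\Hom_a(M_{n+1})$ is injective.
\end{claim}

\begin{proof}[Proof of Claim \ref{inj}]
We use downward induction on $a$, treating all $n$ together. For $a>a_0$ the
groups vanish, by (H2). Suppose the claim holds in some degree $a\geq1$.

Let $m\geq1$ and $u\in\Hom_a(Q_m)$. Since $\delta_{m+1}\iota_m=0$, Claim
\ref{rows} provides some $v\in\Hom_a(M_m)$ with
\[
 \iota_mu=\delta_mv=\iota_m\pi_mv.
\]
By the induction hypothesis, $u=\pi_mv$. So
$\pi_m:\Hom_a(M_m)\to\Hom_a(Q_m)$ is onto for every $m\geq1$.

Now let $n\geq0$. The long exact sequence of (\ref{ses}) contains the segment
\[
 \Hom_a(M_{n+1})\xrightarrow{\ \pi_{n+1}\ }\Hom_a(Q_{n+1})\longrightarrow
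 \Hom_{a-1}(Q_n)\xrightarrow{\ \iota_n\ }\Hom_{a-1}(M_{n+1}).
\]
The first arrow is onto. Hence the second is zero, and the third is injective.
This is the claim in degree $a-1$.
\end{proof}

Take $a=n=0$ in Claim \ref{inj}. The module $Q_0$ consists of the constant
functions, so $\Hom_0(Q_0)=\F_p$. Thus the constant function $1$ is nonzero in
$\Hom_0(C(Y))$, and the measure exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ be the given subgroup, and let $X:=X_p$. By Proposition \ref{si}, this
is a strongly irreducible SFT. If $Y$ is contractible, then it has an
$H$-stationary $\F_p$-measure, by Theorem \ref{measure}. By Proposition
\ref{cond}, there is no block map from $Y$ into $X$.
\end{proof}

\section{Covers on Virtually Cyclic Groups}\label{cyclic}

The one-dimensional argument extends to all virtually cyclic groups, provided
we add a colouring layer to break symmetry.

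\begin{theorem}\label{vc}
Let $G$ be an infinite virtually cyclic group. Then every strongly irreducible
SFT $X$ on $G$ has a contractible cover.
\end{theorem}

\begin{proof}
The group $G$ maps, with finite kernel, onto $\Z$ or the infinite dihedral
group. So it acts properly and cocompactly on $\R$ by isometries. Put
\[
 \lambda(g):=g\cdot0,\qquad \rho(g,k):=|\lambda(g)-\lambda(k)|.
\]
Then $\rho$ is a left-invariant pseudometric on $G$ with finite balls, and
$\lambda(G)$ has bounded gaps in $\R$. All distances below refer to $\rho$.

Let $W$ be a window for $X$, and let $K$ be a gluing set. Choose $w>0$ at
least as large as the diameters of $W$ and of $K\cup\{e\}$. Call two distinct
sites {\bf neighbours} if their distance is at most $3w$, and let $q-1$ be the
number of neighbours of a site. Let $\Col\subset\{1,\ldots,q\}^G$ be the set
of colourings in which neighbours get different colours. Greedy colouring
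shows that $\Col$ is nonempty, so $X\times\Col$ is an SFT which factors onto
$X$. We construct a gluing rule
\[
 \bigl(t,(x,c),(y,c')\bigr)\longmapsto(z,c'')
\]
for this SFT.

\medskip\noindent{\em The colouring $c''$.}
If $t$ is $0$ at $g$ and at all neighbours of $g$, put $c''_g:=c_g$. If $t$ is
$1$ at all these sites, put $c''_g:=c'_g$. A site of the first kind is never a
neighbour of a site of the second kind, so no conflict arises.

Now run through $j=1,\ldots,q$. At stage $j$, give each uncoloured site $g$
with $c_g=j$ the least colour not yet used by its neighbours. Two sites
treated at the same stage are never neighbours, so $c''\in\Col$. There are
only $q$ stages, so this is a block map.

\medskip\noindent{\em The markers.}
Run through $j=1,\ldots,q$ again. At stage $j$, declare a site $g$ with
$c_g=j$ to be a {\bf marker}, unless one of its neighbours is a marker
already. This is also a local rule. Distinct markers are more than $3w$ apart,
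and every site is within $3w$ of a marker. Thus $\lambda$ arranges the markers
along $\R$ in a bi-infinite sequence, whose gaps exceed $3w$ and are bounded
independently of $c$.

For a marker $m$, let $B(m)$ be the closed ball of radius $w$ about $m$. For
consecutive markers $m,m'$, let $J(m,m')$ be the set of all $g$ such that
$\lambda(g)$ is within $w$ of the segment joining $\lambda(m)$ to
$\lambda(m')$. These sets cover $G$. Two different ones meet only if they
share a marker $m$, and then their intersection is $B(m)$. Every translate
$gW$ is contained in one of them.

\medskip\noindent{\em The configuration $z$.}
Let $m,m'$ be consecutive markers. If $t_m=t_{m'}=0$, let $z$ copy $x$ on
$J(m,m')$. If $t_m=t_{m'}=1$, let it copy $y$.

Otherwise, name the two markers so that $t_m=0$ and $t_{m'}=1$. The balls
$B(m)$ and $B(m')$ are more than $w$ apart, so $B(m)K\cap B(m')=\emptyset$.
Hence some pattern on $J(m,m')$ occurs in $X$, agrees with $x$ on $B(m)$, and
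agrees with $y$ on $B(m')$. Among these patterns, take the one whose translate
by $m^{-1}$ comes first in a fixed enumeration of all finite patterns.

These prescriptions agree on the overlaps $B(m)$. They are local and
equivariant. Every translate of $W$ lies inside a pattern which occurs in $X$,
so $z\in X$. Finally, $(z,c'')=(x,c)$ when $t=\bar0$, and $(z,c'')=(y,c')$
when $t=\bar1$.
\end{proof}

\section{Applications}\label{appl}

\subsection{Lattices and Polycyclic Groups}

\begin{corollary}
\
\begin{enumerate}
\item Every countable group containing $\Z^2$ has a strongly irreducible SFT
with no contractible cover. In particular, this holds for $\Z^d$ whenever
$d\geq2$.
\item An infinite virtually polycyclic group has such an SFT if and only if it
is not virtually cyclic.
\end{enumerate}
\end{corollary}

\begin{proof}
The group $\Z^2$ is finitely presented and one-ended, and has finite
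$\F_p$-dimension for every $p$. So Part 1 follows from Theorem \ref{main}. An
infinite virtually polycyclic group is either virtually cyclic or contains
$\Z^2$. So Part 2 follows from Part 1 and Theorem \ref{vc}.
\end{proof}

\subparagraph{Remark:}
On $\Z^d$, density of periodic points does not help to produce a cover. Take
$H=G=\Z^d$, with its standard generators. The flow which carries
$v_1\bmod p$ along the first generator at each $v\in\Z^d$, and nothing along
the others, is a periodic point $x^0$ of $X_p$. By the proof of Proposition
\ref{si}, every point of $X_p$ has the form $x^0+\partial c$. Approximating
$c$ by periodic functions shows that periodic points are dense in $X_p$.

\subsection{Finitely Presented Groups}

\begin{corollary}
Let $G$ be a finitely presented group which is not virtually free. Suppose
that $G$ is hyperbolic, or has finite virtual cohomological dimension. Then
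$G$ has a strongly irreducible SFT with no contractible cover.
\end{corollary}

\begin{proof}
First we find a prime $p$ and a subgroup $G_0$ of finite index which has
finite $\F_p$-dimension. If $G$ has finite virtual cohomological dimension,
this is possible for every $p$. If $G$ is hyperbolic, then it acts
simplicially, properly and cocompactly on a finite-dimensional contractible
Rips complex \cite{BH}. Choose $p$ larger than the orders of all the simplex
stabilizers. The chain complex with coefficients in $\F_p$ is then a
projective resolution of finite length, and we take $G_0:=G$.

The group $G_0$ is finitely presented and not virtually free. By Dunwoody's
accessibility theorem \cite{Dun}, it is the fundamental group of a finite
graph of groups, whose edge groups are finite and whose vertex groups have at
most one end. If all the vertex groups were finite, $G_0$ would be virtually
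free. So some vertex group $H$ is one-ended. Since $G_0$ is finitely presented
and the edge groups are finite, $H$ is finitely presented \cite{GL}. By (H2),
it has finite $\F_p$-dimension. Now apply Theorem \ref{main}.
\end{proof}

This covers, for example, the fundamental groups of closed hyperbolic surfaces
and all Baumslag--Solitar groups. Residual finiteness is not needed.

\subsection{Incomparable Examples}

Different primes give different obstructions.

\begin{proposition}
Let $H\leq G$ be finitely presented and one-ended, and let $p,q$ be distinct
primes. Then there is no block map from $X_q$ into $X_p$.
\end{proposition}

\begin{proof}
The set $X_q$ is a coset of the compact group of divergence-free
$\F_q$-valued flows. The shift acts on this coset by affine homeomorphisms,
and so preserves its normalized Haar measure. The restriction of $X_q$ to any
finite set of sites is an affine space over $\F_q$. Hence every cylinder has
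measure zero or a power of $1/q$.

Every clopen set therefore has measure in the ring $\Z[1/q]$. Reducing modulo
$p$ gives an $H$-stationary $\F_p$-measure on $X_q$. Now apply Proposition
\ref{cond}.
\end{proof}

\section{Conclusion}

Strong irreducibility of an SFT is not always explained by a local gluing rule
on some cover. Among infinite virtually polycyclic groups, it is always so
explained precisely when the group is virtually cyclic. Among hyperbolic
groups, and finitely presented groups of finite virtual cohomological
dimension, the only ones left undecided are those with a nonabelian free
subgroup of finite index. These have no finitely generated one-ended subgroup,
so our construction does not apply to them.

Our results do not decide whether every strongly irreducible $\Z^3$-SFT has a
periodic point. They show that this cannot be proved by finding contractible
covers for the full $\Z^3$-action. However, the map $c\mapsto x^0+\partial c$
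makes $X_p$ a factor of a full shift for a subgroup of index $p$. Does every
strongly irreducible $\Z^d$-SFT acquire a contractible cover after passing to
a subgroup of finite index? This would still imply density of periodic points.

\end{document}
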